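\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\vein}{\operatorname{vein}^{*}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp bounds for measure-generated sets]{Sharp bounds for approximations of convex bodies by measure-generated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Borel measure $\mu$ on $\R^n$ generates the convex set
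\[
\M(\mu)=\Big\{\int xf\dd\mu\;:\;0\le f\le1,\ \int f\dd\mu=1\Big\}.
\]
Huang and Slomka bounded the least mass $d_R^*(K)$ and the least cost $D_R^*(K)$ of a measure with $K\sub\M(\mu)\sub RK$. We show that $d_R^*(K)=1$ for all $K$ and all $R>1$. We improve their bound on the cost, and prove that its supremum over centered bodies is $R\exp((1+o(1))n/R)$ as $R$ and $n/R$ tend to infinity. The least fractional vertex index is shown to be $(2+o(1))\sqrt n$, and their conjecture that the ball attains it fails in every dimension $n\ge2$. As an application, we improve the known bounds for approximation by polytopes, and we exhibit a body at Banach--Mazur distance at least $cn/\log N$ from every polytope with $N$ vertices or $N$ facets. This answers a question of Huang and Rudelson.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

How many vertices does a polytope need in order to approximate a given convex body? For a convex body $K\sub\R^n$ with the origin in its interior and $R>1$, let $d_R(K)$ be the least number of vertices of a polytope $P$ with $K\sub P\sub RK$. We call $K$ \emph{centered} if its center of mass is the origin. Throughout, $n\ge2$, and $c,C$ are positive universal constants which may change from line to line.

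For centrally-symmetric bodies and $2<R<\sqrt n$, Barvinok \cite{Ba} obtained $d_R(K)\le e^{Cn\log R/R^2}$. For centered bodies and $2<R<n$, Szarek \cite{Sz} obtained $d_R(K)\le ne^{Cn/R}$; see also \cite{BCH}. A precise form of this bound is due to Nasz\'odi \cite{Na}:
\begin{equation}\label{eq:Nas}
d_R(K)\le Cn\,(1-1/R)^{-n}\log\big(e(1-1/R)^{-n}\big).
\end{equation}
In the fine regime $0<\eps<\frac12$, Nasz\'odi, Nazarov and Ryabogin \cite{NNR} proved that centered bodies satisfy
\begin{equation}\label{eq:NNR}
d_{1+\eps}(K)\le (C/\eps)^{(n-1)/2}.
\end{equation}

Recently, Huang and Rudelson \cite{HR} constructed centered bodies with $d_R(K)\ge e^{cn/R}$ for $C\le R\le cn/\log n$. They left open whether a better choice of the origin could help. In particular, they asked whether every convex body is within Banach--Mazur distance $O(n^{1-a})$, for some fixed $a>0$, of a polytope with polynomially many vertices.

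\subsection{Metronoids}

Huang and Slomka \cite{HS} introduced a fractional version of these problems. The \emph{metronoid} of a Borel measure $\mu$ on $\R^n$ is the convex set
\[
\M(\mu)=\Big\{\int xf(x)\dd\mu(x)\;:\;0\le f\le1,\ \int f\dd\mu=1\Big\}.
\]
A sum of unit point masses generates the convex hull of its atoms. Writing $\|\cdot\|_K$ for the gauge of $K$, they defined the linear invariants
\begin{align*}
d_R^*(K)&=\inf\big\{\mu(\R^n)\;:\;K\sub\M(\mu)\sub RK\big\},\\
D_R^*(K)&=\inf\Big\{\int\|x\|_K\dd\mu\;:\;K\sub\M(\mu)\sub RK\Big\},
\end{align*}
and the \emph{fractional vertex index} $\vein(K)=\inf\{\int\|x\|_K\dd\mu:K\sub\M(\mu)\}$. We call $\int\|x\|_K\dd\mu$ the \emph{cost} of $\mu$. Note that
\begin{equation}\label{eq:chain}
\vein(K)\le D_R^*(K)\le R\,d_R(K).
\end{equation}

The main results of \cite{HS} are as follows. Centrally-symmetric bodies satisfy $d^*_{\sqrt n}(K)\le C$, $D^*_{\sqrt n}(K)\le Cn$ and $\vein(K)\ge c\sqrt n$. Centered bodies satisfy, for $1<R\le n$,
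\begin{equation}\label{eq:HS}
d_R^*(K)\le\exp\Big(1+\frac{n-1}{R-1}\Big),\qquad D_R^*(K)\le R\exp\Big(1+\frac{n-1}{R-1}\Big),
\end{equation}
and hence $\vein(K)\le e^2n$. It is also shown there that $\vein(B_1^n)=2n$ and $\vein(B_2^n)=(1+o(1))\sqrt{2\pi n}$, and it is conjectured that $B_2^n$ minimizes $\vein$ among centered bodies.

\subsection{Main results}

\subsubsection{\textbf{Upper and lower bounds}}

Our first result gives the optimal form of both bounds on the mass, and of the bound on the cost in the symmetric case.

\begin{thm}\label{thm:mass}
Let $K\sub\R^n$ be a convex body with the origin in its interior.
\begin{enumerate}[\rm(i)]
\item For every $R>1$ one has $d_R^*(K)=1$.
\item If $K=-K$, then $D^*_{\sqrt n}(K)\le2n$, with equality for $K=B_1^n$.
\end{enumerate}
\end{thm}

The measures in (i) are supported far from $K$, so their mass is small but their cost may be large. The main problem is therefore to estimate
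\[
\DD(n,R)=\sup\{D_R^*(K)\;:\;K\sub\R^n\text{ is a centered convex body}\}.
\]
The next theorem improves both \eqref{eq:HS} and the bound which follows from \eqref{eq:Nas} and \eqref{eq:chain}.

\begin{thm}\label{thm:upper}
For every $R>1$,
\begin{equation}\label{eq:up1}
\DD(n,R)\le\frac{n}{n+1}\,R\Big(1-\frac1R\Big)^{-n}.
\end{equation}
For every $R\ge2$,
\begin{equation}\label{eq:up2}
\DD(n,R)\le CR\Big(1-\frac1R\Big)^{-n}\exp\Big(-\frac{c\,n}{R\log^6n}\Big).
\end{equation}
\end{thm}

In the other direction, the leading constant in the exponent cannot be lowered.

\begin{thm}\label{thm:lower}
Let $1<R\le n$, and put $\delta=(\log R)^{-1/3}+(R/n)^{1/4}$. Then
\[
\DD(n,R)\ge R\exp\Big(\max\{c,\,1-C\delta\}\,\frac nR\Big).
\]
Moreover, if $R\le cn$, there is a convex body $K\sub\R^n$ such that $D_R^*(K-z)\ge Re^{cn/R}$ for every interior point $z$ of $K$.
\end{thm}

\begin{cor}\label{cor:asymp}
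As $R\to\infty$ and $n/R\to\infty$,
\[
\DD(n,R)=R\exp\big((1+o(1))\,n/R\big).
\]
\end{cor}

For $R=\sqrt n$, the regime singled out in \cite{HS}, the two theorems also locate the second term up to the power of the logarithm. For large $n$,
\[
\sqrt n-\frac{C\sqrt n}{\log^{1/3}n}\le\log\DD(n,\sqrt n)\le\sqrt n-\frac{c\sqrt n}{\log^6n}.
\]
The asymptotics as $R\to1$ are given in Remark \ref{rem:fine}. For fixed $R$ we determine $\log\DD(n,R)$ only up to a constant factor.

Our last result on metronoids concerns the fractional vertex index.

\begin{thm}\label{thm:vein}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $n\ge4$, then every convex body $K\sub\R^n$ with the origin in its interior satisfies $\vein(K)\ge2\sqrt n$. For all $n$, centered bodies satisfy $\vein(K)<en$.
\item There are centrally-symmetric bodies $K_n\sub\R^n$ with $\vein(K_n)\le(2+o(1))\sqrt n$.
\item For every $n\ge2$ there are centrally-symmetric bodies $K$, arbitrarily close to $B_2^n$, with $\vein(K)<\vein(B_2^n)$.
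\end{enumerate}
\end{thm}

For symmetric $K$, Pietsch's domination theorem identifies $\frac12\vein(K)$ with the $1$-summing norm of the identity of $(\R^n,\|\cdot\|_{K^\circ})$. Part (ii) and the symmetric case of the lower bound in (i) are therefore translations of classical facts \cite{GG,Ko,KT}. The point of (i) is that it needs no symmetry, and the point of (iii) is that the conjecture fails locally and in every dimension.

\subsubsection{\textbf{An application to polytopes}}

The proofs also sharpen the classical estimates.

\begin{cor}\label{cor:poly}
Every centered convex body $K\sub\R^n$ satisfies, for $R\ge2$,
\[
d_R(K)\le Cn^2\Big(1-\frac1R\Big)^{-n}\exp\Big(-\frac{c\,n}{R\log^6n}\Big).
\]
If $R\to\infty$ and $R=o(n/\log n)$, the supremum of $d_R(K)$ over centered bodies is $e^{(1+o(1))n/R}$.
\end{cor}

The first assertion gains a superpolynomial factor over \eqref{eq:Nas} when $R=o(n/\log^7n)$. The second identifies the constant in the exponent of \cite{Sz} and \cite{HR}.

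Finally, let $d_{BM}(K,L)$ be the infimum of all $R>1$ such that $L'\sub K\sub z+R(L'-z)$ for some affine image $L'$ of $L$ and some point $z$. The following theorem gives a negative answer to the question of Huang and Rudelson.

\begin{thm}\label{thm:BM}
For every $N>n$ there is a convex body $K\sub\R^n$ such that
\[
d_{BM}(K,P)\ge\frac{c\,n}{\log N}
\]
for every polytope $P$ with at most $N$ vertices or at most $N$ facets.
\end{thm}

By Szarek's bound and polarity, this order is optimal for $n^2\le N\le e^n$.

Section \ref{sec:prop} develops the properties of metronoids that we need, including a counting lemma. Theorems \ref{thm:mass}--\ref{thm:lower} are proved in Section \ref{sec:est}, and Theorem \ref{thm:vein} in Section \ref{sec:vein}. The applications to polytopes are in Section \ref{sec:poly}.

\section{Properties of metronoids}\label{sec:prop}

We identify a vector $\theta$ with the functional $\theta(x)=\ip x\theta$, and write $h_\mu$ for the support function of $\M(\mu)$. A function $f$ as in the definition of $\M(\mu)$ is called \emph{admissible}. If $\mu\le\nu$, then $\M(\mu)\sub\M(\nu)$.

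We use the following reduction to finite measures \cite[Lemma 2.10]{HS}. If $K\sub\M(\mu)$, the cost of $\mu$ is finite, and $\eps>0$, then there is a finite measure $\nu$ with $\M(\mu)\sub\M(\nu)\sub(1+\eps)\M(\mu)$ whose cost is at most $1+\eps$ times that of $\mu$. In this section all measures are finite and have a finite first moment.

\subsection{Support functions and complements}

The first lemma restates \cite[Proposition 2.1]{HS}.

\begin{lem}\label{lem:supp}
If $\mu$ has mass greater than $1$, then
\[
h_\mu(\theta)=\min_{s\in\R}\Big\{s+\int(\theta-s)_+\dd\mu\Big\}.
\]
The minimum is attained at any $s$ with $\mu(\theta>s)\le1\le\mu(\theta\ge s)$.
\end{lem}

\begin{proof}
For admissible $f$ we have $\int\theta f\dd\mu=s+\int(\theta-s)f\dd\mu\le s+\int(\theta-s)_+\dd\mu$. If $s$ is as stated, some admissible $f$ equals $1$ on $\{\theta>s\}$ and $0$ on $\{\theta<s\}$, and it gives equality.
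\end{proof}

In particular, if $\nu$ is the image of $\mu$ under a linear map $T$, then $h_\nu(\theta)=h_\mu(\theta\circ T)$.

Suppose that $\mu$ has mass $1+\eps$ and center of mass at the origin. Then $f$ is admissible for $\mu$ if and only if $1-f$ is admissible for $\mu/\eps$. Also, $\int xf\dd\mu=-\int x(1-f)\dd\mu$. Hence
\begin{equation}\label{eq:compl}
\M(\mu)=-\eps\,\M(\mu/\eps).
\end{equation}
This identity reflects the central symmetry of the lift zonoid of Koshevoy and Mosler \cite{KM}.

\begin{lem}\label{lem:center}
Let $\mu$ have mass greater than $1$ and center of mass $b$. Then $b\in\M(\mu)$. Moreover, $\M(\mu)=b+\M(\mu_0)$ for a measure $\mu_0$ which has mass at least $2$, has center of mass at the origin, and satisfies $\int\psi\dd\mu_0\le2\int\psi\dd\mu$ for every seminorm $\psi$.
\end{lem}

\begin{proof}
A constant $f$ shows that $b\in\M(\mu)$. Translating $\mu$ by $-b$ translates its metronoid by $-b$, and by Jensen's inequality it at most doubles $\int\psi\dd\mu$. If the mass is at least $2$, we are done. Otherwise the translated measure $\mu'$ has mass $1+\eps<2$, and we let $\mu_0$ be the image of $\mu'/\eps$ under $x\mapsto-\eps x$. Its mass is $1+1/\eps>2$, and $\int\psi\dd\mu_0=\int\psi\dd\mu'$. By \eqref{eq:compl}, $\M(\mu_0)=\M(\mu')$.
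\end{proof}

\subsection{Uniform measures on convex bodies}

Let $\lambda$ be the uniform probability measure on a convex body $K\sub\R^n$. For $a\ge0$ put $\M_a=\M(e^a\lambda)\sub K$, and let $h_a$ be its support function.

\begin{lem}\label{lem:homo}
If $a,b\ge0$ and $1-s=e^{-b/n}$, then $(1-s)\M_a+sK\sub\M_{a+b}$.
\end{lem}

\begin{proof}
Let $x\in K$, and let $f$ be admissible for $e^a\lambda$ and generate the point $y_f$. Define $g((1-s)y+sx)=f(y)$ for $y\in K$, and $g=0$ elsewhere. Then $g$ is supported in $K$ and $\int g\dd\lambda=(1-s)^ne^{-a}=e^{-a-b}$. So $g$ is admissible for $e^{a+b}\lambda$, and it generates $(1-s)y_f+sx$.
\end{proof}

\subsection{A counting lemma}

A metronoid of small cost may have very many vertices, so lower bounds for polytopes do not transfer to metronoids. We show instead that there are few metronoids of small cost. Counting arguments of this kind were used for projections of polytopes in \cite{Ro,LRT}, and the sampling step is a form of Maurey's empirical method. It is essential here that the bound is almost linear in $N$.

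\begin{lem}\label{lem:count}
Let $\theta_1,\dots,\theta_N$ be linear functionals on $\R^m$, where $N\ge2$, and put $\psi=\max_j|\theta_j|$. Let $0<\eta<1$ and $H\ge1$. There is a non-empty set $I\sub[N]$ with the following property. If $\mu$ has mass greater than $1$ and center of mass $b$, and
\begin{equation}\label{eq:pattern}
\psi(b)\le H,\qquad h_\mu(\theta_j)\ge1\quad(j\in I),\qquad h_\mu(\theta_j)\le1-\eta\quad(j\notin I),
\end{equation}
then
\[
\int\psi\dd\mu\ge\frac{c\,\eta^2N}{mH\log^2(2NH/\eta)}-H.
\]
\end{lem}

\begin{proof}
Fix $0\le D\le N$. We bound the number of sets $I$ for which \eqref{eq:pattern} holds for some $\mu$ with $\int\psi\dd\mu\le D$. Put
\[
A=2H,\qquad B=2D+2A,\qquad\rho=\eta/8,\qquad\Lambda=\log(2NH/\eta),
\]
and let $\Gamma$ be the set of integer multiples of $\rho$ in $[0,2A+1]$. Fix such a pair $I,\mu$.

\smallskip\noindent\emph{Step 1: thresholds.}
Take $\mu_0$ from Lemma \ref{lem:center}, and let $w\ge2$ be its mass. Put $\tau=A/(w-1)\le A$ and $g=\psi+\tau$. Then $B_0:=\int g\dd\mu_0\le B$. Define
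\[
F_j(r)=\int(\theta_j+\tau-r)_+\dd\mu_0,\qquad \ell_j(r)=1-\theta_j(b)+\tau-r .
\]
Note that $\ell_j(r)\le2A$ for $r\ge0$. Lemma \ref{lem:supp}, with $s=r-\tau$, gives
\[
h_\mu(\theta_j)=1+\min_{r\in\R}\big(F_j(r)-\ell_j(r)\big).
\]
Thus $F_j\ge\ell_j$ everywhere if $j\in I$.

If $j\notin I$, then $h_{\mu_0}(\theta_j)\le A$. A minimizing $s$ in Lemma \ref{lem:supp} therefore satisfies $s\le A$ and
\[
A\ge s+\int(\theta_j-s)\dd\mu_0=-(w-1)s.
\]
Hence $r=s+\tau$ lies in $[0,2A]$. Since $F_j$ is non-increasing, rounding $r$ up gives a point of $\Gamma$ at which $F_j\le\ell_j-7\rho$.

\smallskip\noindent\emph{Step 2: sampling.}
Let $y_1,\dots,y_T$ be independent with law $g\mu_0/B_0$, and put
\[
\widehat F_j(r)=\frac1T\sum_{l=1}^T\frac{B_0}{g(y_l)}\big(\theta_j(y_l)+\tau-r\big)_+ .
\]
For $r\in\Gamma$ the summands lie in $[0,B]$. They have mean $F=F_j(r)$ and variance at most $BF$. By Bernstein's inequality,
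\[
\PP\Big(|\widehat F_j(r)-F|>\rho\max\Big\{1,\frac F{2A}\Big\}\Big)\le2\exp\Big(-\frac{T\rho^2}{6AB}\Big).
\]
Take $T=\lceil C\eta^{-2}AB\Lambda\rceil$. By a union bound, there is a sample for which none of these $N|\Gamma|$ events occurs. If $F\le2A$, the error is then at most $\rho$. If $F>2A$, then $\widehat F_j(r)\ge2A-\rho\ge\ell_j(r)-\rho$. Consequently,
\begin{equation}\label{eq:gap}
\min_\Gamma(\widehat F_j-\ell_j)\ge-\rho\quad(j\in I),\qquad\min_\Gamma(\widehat F_j-\ell_j)\le-6\rho\quad(j\notin I).
\end{equation}

\smallskip\noindent\emph{Step 3: encoding.}
Put $v_l=B_0y_l/g(y_l)$, $a_l=B_0\tau/g(y_l)$ and $t_l=\min\{B_0/g(y_l),B/\rho\}$. Then $\psi(v_l)+a_l\le B$, and
\[
\widehat F_j(r)=\frac1T\sum_{l=1}^T\big(\theta_j(v_l)+a_l-rt_l\big)_+\qquad(r\in\Gamma).
\]
Indeed, the truncation in $t_l$ is irrelevant for $r=0$, and for $r\ge\rho$ it affects only terms which vanish both before and after it.

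Let $\kappa=\rho/(10A)$. Fix a $\kappa$-net of $\{\psi\le B\}$ with respect to $\psi$, with at most $(3B/\kappa)^m$ points. Round $b$ and the $v_l$ to this net, and round $\tau$, the $a_l$ and the $t_l$ to multiples of $\kappa$. This changes $\widehat F_j-\ell_j$ on $\Gamma$ by at most $(2A+5)\kappa\le\rho$. By \eqref{eq:gap}, the rounded data determine $I$. The number of possible rounded data is at most
\[
\Big(\frac{CB}{\rho\kappa}\Big)^{(m+2)(T+1)}\le\exp\big(Cm\eta^{-2}H(D+H)\Lambda^2\big).
\]
This is less than $2^N-1$ when $D+H\le c\eta^2N/(mH\Lambda^2)$, and then some non-empty $I$ does not occur.
\end{proof}

\section{Estimating $d_R^*(K)$ and $D_R^*(K)$}\label{sec:est}

Let $\sigma$ be the uniform probability measure on $\mathbb S^{n-1}$, and put $\alpha_n=\int|x_1|\dd\sigma$.

\subsection{Proof of Theorem \ref{thm:mass}}

(i) A measure of mass less than $1$ has an empty metronoid, so $d_R^*(K)\ge1$. Choose a polytope $P$ with $K\sub P\sub RK$. Since the origin is interior to $P$, its vertices $v_i$ satisfy $\sum t_iv_i=0$ for some $t_i>0$ with $\sum t_i=1$. For $0<\eps\le\min t_i$ let
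\[
\mu=(1+\eps)\sum_it_i\,\delta_{-v_i/\eps}.
\]
Every atom of $\mu/\eps$ has mass at least $1$, so $\M(\mu/\eps)=-P/\eps$. By \eqref{eq:compl}, $\M(\mu)=P$. Now let $\eps\to0$.

(ii) Assume that $B_2^n$ is the ellipsoid of minimal volume containing $K$. By John's theorem (see \cite{AGM}), $B_2^n\sub\sqrt nK$, and there are unit vectors $u_i\in K$ and weights $c_i>0$ with $\sum c_i=n$ and $x=\sum c_i\ip x{u_i}u_i$ for all $x$. Hence $\|x\|_K\le\sum c_i|\ip x{u_i}|$.

As in \cite{HS}, let $\mu$ be the uniform measure of mass $2$ on the sphere of radius $1/\alpha_n$. Then $\M(\mu)=B_2^n$ by Lemma \ref{lem:supp}, and $\int|\ip xu|\dd\mu=2$ for every unit vector $u$. The cost of $\mu$ is therefore at most $2\sum c_i=2n$. Equality for $B_1^n$ follows from $\vein(B_1^n)=2n$ and \eqref{eq:chain}.\qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $K$ be centered, and put $p=n/R$ and $\beta=-n\log(1-1/R)\ge p$. Since $\M_0=\{0\}$, Lemma \ref{lem:homo} gives $K/R\sub\M_\beta\sub K$. The image of $e^\beta\lambda$ under $x\mapsto Rx$ has cost $Re^\beta\int\|x\|_K\dd\lambda=\frac n{n+1}Re^\beta$. This proves \eqref{eq:up1}.

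To prove \eqref{eq:up2}, we lower the mass of the uniform measure and repair the directions that fail by adding a few points. By linear invariance we may assume that a random vector $X$ with law $\lambda$ has identity covariance. Let $G$ be a standard Gaussian vector. We use three known results.
\begin{enumerate}[(a)]
\item (E.~Milman \cite{Mi}) $\EE h_K(G)\le Cn\log^2n$.
\item (Bizeul and Klartag \cite[Theorem 1.5]{BK}) $\EE\Phi(G)\le C\log n\cdot\EE\Phi(X)$ for every non-negative, convex, positively homogeneous function $\Phi$ on $\R^n$.
\item (Sudakov; see \cite{AGM}) If a set $S$ contains $N$ points at mutual distances at least $r$, then $r\sqrt{\log N}\le C\,\EE h_S(G)$.
\end{enumerate}
We also use Gr\"unbaum's inequality \cite{Gr}: a half-space containing the center of mass of a convex body contains at least a $1/e$ fraction of its volume.

Let $R\ge2$ and $q=c_1p/\log^6n$, where $c_1$ is a small constant; in particular $q\le p/4$. If $q<1$, then \eqref{eq:up2} follows from \eqref{eq:up1}, so assume $q\ge1$. Call $\theta$ \emph{bad} if $h_K(\theta)=1$ and $h_{\beta-q}(\theta)<1/R$.

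\begin{lem}\label{lem:bad}
There is a set $V\sub K$ of at most $e^{p/2}$ points such that every bad $\theta$ satisfies $\theta(x)\ge\frac12$ for some $x\in V$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:homo} with $a=q$ and $b=\beta-2q$, so that $1-s=(1-1/R)e^{2q/n}$. For bad $\theta$ we get $(1-s)h_q(\theta)+s<1/R$, that is, $1-h_q(\theta)>e^{-2q/n}$. Thus
\begin{equation}\label{eq:bad}
h_q(\theta)<2q/n .
\end{equation}

We select points greedily, as in \cite{Sz}. As long as possible, choose a bad $\theta_j$ with $\theta_j(x_i)<\frac12$ for all $i<j$, and a point $x_j\in K$ with $\theta_j(x_j)=1$. Suppose that this continues for more than $e^{p/2}$ steps.

By (a) and (c), $K$ is covered by at most $e^{p/4}$ balls of radius $r=Cn\log^2n/\sqrt p$. So there is a set $J$ of $\lfloor e^q\rfloor$ indices whose points $x_j$ lie in one ball. For $i<j$ in $J$,
\[
(\theta_j-\theta_i)(x_j-x_i)=\big(1-\theta_j(x_i)\big)+\big(1-\theta_i(x_j)\big)\ge\tfrac12 ,
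\]
so $|\theta_j-\theta_i|\ge1/(4r)$. By (c), the function $\Phi=\max_{j\in J}(\theta_j)_+$ satisfies $\EE\Phi(G)\ge c\sqrt q/r$.

On the other hand, Lemma \ref{lem:supp} gives $h_q(\theta_j)=s_j+e^q\,\EE(\theta_j(X)-s_j)_+$ for some $s_j$. We may take $s_j\ge0$, because $e^q\lambda(\theta_j\ge0)\ge1$ by Gr\"unbaum's inequality. Hence, by \eqref{eq:bad},
\[
\EE\Phi(X)\le\max_{j\in J}s_j+\sum_{j\in J}\EE(\theta_j(X)-s_j)_+\le\frac{4q}n .
\]
Now (b) gives $\sqrt{pq}\le Cq\log^3n$, which is false when $c_1$ is small. So the process stops after at most $e^{p/2}$ steps, and the chosen points form the required set.
\end{proof}

Let $\nu=e^{\beta-q}\lambda+\sum_{x\in V}\delta_x$. Its metronoid is contained in $K$, and contains $\M_{\beta-q}$ and $V$. Since $R\ge2$, Lemma \ref{lem:bad} gives $h_\nu\ge h_K/R$. The image of $\nu$ under $x\mapsto Rx$ has cost at most $R(e^{\beta-q}+e^{p/2})\le2Re^{\beta-q}$. This proves \eqref{eq:up2}.\qed

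\begin{rem}
The recent optimal forms of (a) and (b), see \cite{Bi}, lower the exponent $6$ to $2$ with the same proof.
\end{rem}

\subsection{Proof of Theorem \ref{thm:lower}}

We construct a family of cones, select one of them by Lemma \ref{lem:count}, and take a base of a product of copies of it.

We follow Huang and Rudelson \cite{HR} in placing well-separated vertices above a large bottom facet, and in using the extra coordinate to make the off-diagonal inner products negative. Their bottom facet is essentially a ball. Ours is essentially a simplex, tested against sparse functionals with nearly exponential tails, and this produces the sharp constant. The product gives the factor $R$ and the statement about arbitrary centers.

Below, $\eta_0<1/100$ is a sufficiently small universal constant.

\begin{lem}\label{lem:cone}
Let $0<\eta\le\eta_0$, $p\ge\eta^{-4}$ and $N=\lfloor e^{(1-4\eta)p}\rfloor$. There are an integer $m$ with $p\le m\le\eta pe^{2/\eta^3}$ and linear functionals $\xi,\theta_1,\dots,\theta_N$ on $\R^m$ with the following property. For every non-empty $I\sub[N]$ there is a closed convex cone $\CC_I\sub\R^m$ with non-empty interior, such that $\xi>0$ on $\CC_I\setminus\{0\}$ and:
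\begin{enumerate}[\rm(i)]
\item $|\theta_j|\le\xi$ on $\CC_I$ for all $j$;
\item if $j\in I$, then $\theta_j(x)\ge1-3\eta$ for some $x\in\CC_I$ with $\xi(x)=1$;
\item if $j\notin I$, then $\theta_j\le0$ on $\CC_I$;
\item if $Y$ has density proportional to $e^{-\xi}$ on $\CC_I$, then $\EE\theta_j(Y)\ge-(1+\eta)p$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
a=\lceil\eta^2p\rceil,\qquad d=a\lceil e^{2/\eta^3}\rceil,\qquad m=d+1,\qquad u=p/d .
\]
Then $a\le2\eta^2p$, $a/d\le\eta$ and $u\le\eta$, and $m$ lies in the stated range.

Among the $a$-element subsets of $[d]$, the proportion meeting a given one in more than $\eta a$ elements is at most $2^a(a/d)^{\eta a}\le e^{-a/\eta^2}\le e^{-p}$. We can therefore choose greedily $a$-element sets $S_1,\dots,S_N$ with $|S_i\cap S_j|\le\eta a$ for $i\ne j$. For $(y,s)\in\R^d\times\R$ define
\[
\xi(y,s)=\sum_{l=1}^dy_l+\eta s,\qquad\theta_j(y,s)=\sum_{l\in S_j}y_l-u\sum_{l=1}^dy_l-\eta s .
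\]
Let
\[
L=\{y\in\R_+^d:\theta_j(y,0)\le0\text{ for all }j\},\qquad v_j=(\mathbf 1_{S_j}/a,\,1),
\]
and let $\CC_I\sub\R_+^m$ be the convex cone generated by $L\times\{0\}$ and the $v_j$ with $j\in I$.

Property (i) holds on all of $\R^m_+$. Property (ii) follows from $\theta_j(v_j)\ge1-2\eta$ and $\xi(v_j)=1+\eta$. Property (iii) follows from $\theta_j(v_i)\le0$ for $i\ne j$.

Next we show that $L$ is large. Let $E\in\R^d$ have independent standard exponential coordinates, and let $t=1-\eta$. Using $\log(1+x)\ge x(1-x)$ for $x\ge0$, we get
\[
\PP\big(\theta_j(E,0)>0\big)\le\EE e^{t\theta_j(E,0)}=(1-t+tu)^{-a}(1+tu)^{-(d-a)}\le\eta^{-a}e^{-(1-\eta)^3p}.
\]
For small $\eta$ we have $\eta^{-a}\le e^{\eta p/2}$. A union bound gives $\PP(E\notin L)\le e^{-\eta p/2}\le\frac12$. In particular, $\CC_I$ has non-empty interior.

For $s\ge0$ let $\varphi(s)$ be the integral of $\exp(-\sum y_l)$ over $\{y:(y,s)\in\CC_I\}$. This section lies in $\R^d_+$, and it contains $L+s\mathbf 1_{S_j}/a$ for any $j\in I$. Hence $\frac12e^{-s}\le\varphi(s)\le1$. The last coordinate $Y_m$ of $Y$ has density proportional to $e^{-\eta s}\varphi(s)$, so
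\[
\EE Y_m\le\frac{\int_0^\infty se^{-\eta s}\dd s}{\frac12\int_0^\infty e^{-(1+\eta)s}\dd s}\le\frac3{\eta^2}.
\]
By homogeneity, $\EE\xi(Y)=m$. Since $-\theta_j(y,s)\le u\,\xi(y,s)+\eta s$ on $\R_+^m$, we obtain
\[
-\EE\theta_j(Y)\le um+3/\eta=p+u+3/\eta\le(1+\eta)p .\qedhere
\]
\end{proof}

Fix $\eta$ and $p$ as in the lemma, and note that $1/\eta\le p\le m\le e^{3\eta p}$. Let $I$ be the set given by Lemma \ref{lem:count} for the functionals $\theta_j/(1-4\eta)$, with this $\eta$ and with $H=32m$.

Suppose that $m\le n$, and write $n+1=km+k'$ with $0\le k'<m$. Then $km\ge n/2$. Write the points of $\R^{n+1}$ as $x=(x^1,\dots,x^k,x')$ with $x^i\in\R^m$ and $x'\in\R^{k'}$, and define
\begin{equation}\label{eq:K}
\Xi(x)=\sum_{i=1}^k\xi(x^i)+\sum_{l=1}^{k'}x'_l,\qquad K=\big\{x\in(\CC_I)^k\times\R_+^{k'}\;:\;\Xi(x)=1\big\}.
\end{equation}
For a point $z$ in the relative interior of $K$, we regard $K-z$ as a convex body in the $n$-dimensional space $\ker\Xi$.

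\begin{prop}\label{prop:join}
Let $1<R\le n/2$. Suppose that at least $k/2$ indices $i$ satisfy
\begin{equation}\label{eq:good}
\xi(z^i)\le\eta\qquad\text{and}\qquad-R\,\theta_j(z^i)\le1-7\eta\quad\text{for all }j.
\end{equation}
Then $D_R^*(K-z)\ge ke^{(1-25\eta)p}$.
\end{prop}

\begin{proof}
By the reduction to finite measures, it suffices to show that a finite measure $\mu$ of finite cost with
\[
K-z\sub\M(\mu)\sub(1+\eta)R(K-z)
\]
has cost at least $2ke^{(1-25\eta)p}$. Such a measure has mass greater than $1$.

Put $\psi=\max_j|\theta_j|/(1-4\eta)$. By Lemma \ref{lem:cone}(i), $\psi\le2\xi$ on $\CC_I$. So $\sum_i\psi(x^i-z^i)\le4$ for $x\in K$, and hence
\begin{equation}\label{eq:add}
\sum_{i=1}^k\psi(x^i)\le4\|x\|_{K-z}\qquad(x\in\ker\Xi).
\end{equation}
The center of mass $b$ of $\mu$ lies in $\M(\mu)$, so $\sum_i\psi(b^i)\le8R\le8km$. Thus at least $k/4$ indices $i$ satisfy both \eqref{eq:good} and $\psi(b^i)\le32m$.

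Fix such an index $i$, and let $\mu_i$ be the image of $\mu$ under $x\mapsto x^i$. For $j\in I$, parts (i) and (ii) of Lemma \ref{lem:cone} give
\[
h_{\mu_i}(\theta_j)\ge1-3\eta-\theta_j(z^i)\ge1-4\eta .
\]
For $j\notin I$, part (iii) gives
\[
h_{\mu_i}(\theta_j)\le-(1+\eta)R\,\theta_j(z^i)\le1-6\eta\le(1-\eta)(1-4\eta).
\]
So $\mu_i$ satisfies \eqref{eq:pattern} for the functionals $\theta_j/(1-4\eta)$. By the choice of $I$,
\[
\int\psi(x^i)\dd\mu\ge\frac{cN}{m^6}-32m\ge32e^{(1-25\eta)p}.
\]
Here we used $\log(64Nm/\eta)\le Cm$, $m\le e^{3\eta p}$ and $\eta p\ge\eta_0^{-3}$. Summing over these $i$ and using \eqref{eq:add} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first prove the bound with $1-C\delta$. Put $\eta=2\delta$. If $\eta>\eta_0$, then $1-C\delta\le0$ for large $C$, and the bound follows from $\DD(n,R)\ge\vein(B_1^n)=2n$.

Otherwise, take $p=(1-8\eta)n/R$. The definition of $\delta$ gives $p\ge\eta^{-4}$, $R\le n/2$ and $e^{2/\eta^3}\le R$. In particular, $m\le\eta n$. Let $z$ be the center of mass of the body \eqref{eq:K}.

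Let $W$ have density proportional to $e^{-\Xi}$ on $(\CC_I)^k\times\R_+^{k'}$. Then $W/\Xi(W)$ is uniform on $K$ and independent of $\Xi(W)$, and $\EE\,\Xi(W)=n+1$. Each block $W^i$ has the law of $Y$. Therefore $z^i=\EE Y/(n+1)$ for every $i$, and Lemma \ref{lem:cone}(iv) gives
\[
\xi(z^i)=\frac m{n+1}\le\eta,\qquad-R\,\theta_j(z^i)\le(1+\eta)(1-8\eta)\le1-7\eta .
\]
Since $k\ge n/(2m)\ge Re^{-3\eta p}$, Proposition \ref{prop:join} yields
\[
\DD(n,R)\ge Re^{(1-28\eta)p}\ge Re^{(1-36\eta)n/R}.
\]

Next we treat arbitrary centers. Take $\eta=\eta_0$ and $p=e^{-2/\eta_0^3}\,n/(4R)$. If $R\le c_2n$ for a small constant $c_2$, then $p\ge\eta_0^{-4}$ and $R\le n/2$. Moreover, $m\le\eta_0n/(4R)$, so $k\ge2R/\eta_0$.

For any $z\in K$ we have $\sum_i\xi(z^i)\le1$. So at least $k/2$ indices satisfy $\xi(z^i)\le2/k\le\eta_0/R$, and by Lemma \ref{lem:cone}(i) they satisfy \eqref{eq:good}. Hence $D_R^*(K-z)\ge ke^{p/2}\ge Re^{cn/R}$ for every interior point $z$.

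In particular, $\DD(n,R)\ge Re^{cn/R}$ for $R\le c_2n$. For $c_2n<R\le n$ the same bound, with a smaller $c$, follows from $\DD(n,R)\ge2n$.
\end{proof}

Corollary \ref{cor:asymp} follows from Theorem \ref{thm:lower} and \eqref{eq:up1}, since $(1-1/R)^{-n}\le e^{n/(R-1)}$.

\begin{rem}
One might require in the definition of $d_R^*(K)$ that $\mu$ be supported in $RK$, which rules out the measures of Theorem \ref{thm:mass}(i). The measures in Section \ref{sec:upper} have this property, and for any such measure the cost is at most $R$ times the mass. So, in the regime of Corollary \ref{cor:asymp}, the supremum of the restricted mass over centered bodies is $e^{(1+o(1))n/R}$.
\end{rem}

\begin{rem}\label{rem:fine}
As $n\to\infty$ and $\eps\to0$,
\[
\log\DD(n,1+\eps)=\big(\tfrac12+o(1)\big)\,n\log(1/\eps).
\]
The upper bound follows from \eqref{eq:NNR} and \eqref{eq:chain}. For the lower bound, choose greedily $N=\lceil(c/\eps)^{(n-1)/2}\rceil$ unit vectors $\theta_j$ with $|\ip{\theta_i}{\theta_j}|\le1-3\eps$ for $i\ne j$. Take $I$ from Lemma \ref{lem:count} with $\eta=\eps$ and $H=2$. Let $K$ be the convex hull of $(1-3\eps)B_2^n$ and the points $\pm\theta_j$, $j\in I$. Then $\psi\le\|\cdot\|_K$, and every finite measure of finite cost with $K\sub\M(\mu)\sub(1+2\eps)K$ satisfies \eqref{eq:pattern}. The lemma and the reduction to finite measures give the claim.
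\end{rem}

\section{The fractional vertex index}\label{sec:vein}

\subsection{Extremal examples}

Let $\nu$ be an even probability measure whose support is compact and spans $\R^n$. Let $Z_\nu$ be the zonoid with support function $\int|\theta|\dd\nu$. By Lemma \ref{lem:supp}, it is the metronoid of the sum of $\delta_0$ and the image of $\nu$ under $x\mapsto2x$. Hence
\begin{equation}\label{eq:zonoid}
\vein(Z_\nu)\le2\int\|x\|_{Z_\nu}\dd\nu .
\end{equation}
Also, $K\sub\M(\mu)$ implies
\begin{equation}\label{eq:plus}
h_K(\theta)\le\int\theta_+\dd\mu\qquad\text{for all }\theta.
\end{equation}
Averaging \eqref{eq:plus} over $\theta\in\mathbb S^{n-1}$ gives $\vein(B_2^n)\ge2/\alpha_n$.

\begin{proof}[Proof of Theorem \ref{thm:vein}(ii)]
We use the configuration that K\"onig \cite{Ko} used for projection constants. For every odd prime $q$, Taylor \cite{Ta} constructed $N=q^3+1$ unit vectors $u_i\in\R^{q^2-q+1}$ with $|\ip{u_i}{u_j}|=1/q$ for $i\ne j$ and $\sum u_i\otimes u_i=(q+1)\,\mathrm{Id}$. Let $\nu$ be uniform on the points $\pm u_i$. Then $Z_\nu=\frac1N\sum[-u_i,u_i]$ contains
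\[
\frac1N\sum_i\operatorname{sign}(\ip{u_i}{u_j})\,u_i=\frac1N\Big(u_j+q\sum_{i\ne j}\ip{u_i}{u_j}u_i\Big)=\frac{q^2+1}{q^3+1}\,u_j .
\]
So $\|u_j\|_{Z_\nu}<q$ for all $j$. This bound persists when the $u_j$ and $Z_\nu$ are projected onto a subspace. By \eqref{eq:zonoid}, for every $n\le q^2-q+1$ there is a symmetric body in $\R^n$ with $\vein<2q$. By the prime number theorem we may take $q=(1+o(1))\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vein}(iii)]
Let $f$ be a spherical harmonic of degree $6$ with $\int f^2\dd\sigma=1$. Then $\int f\dd\sigma=0$ and $\int|\nabla f|^2\dd\sigma=6(n+4)$, where $\nabla$ is the spherical gradient. For small $t$ put $\nu=(1+tf)\sigma$. By the formula for the eigenvalues of the cosine transform (see \cite[Section 3.4]{Gro}),
\[
h_{Z_\nu}=\alpha_n(1+t\tau f)\ \text{ on }\mathbb S^{n-1},\qquad\text{where}\quad\tau=\frac3{(n+1)(n+3)(n+5)} .
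\]
For a unit vector $u$,
\[
\alpha_n\|u\|_{Z_\nu}=\max_{|v|=1}\frac{\ip uv}{1+t\tau f(v)} .
\]
Comparison with $v=u$ shows that the maximum is attained at distance $O(|t|)$ from $u$. In normal coordinates $w$ at $u$, with $|w|=O(|t|)$, the quotient equals
\[
1-t\tau f(u)+t^2\tau^2f(u)^2-t\tau\ip{\nabla f(u)}w-\tfrac12|w|^2+O(|t|^3),
\]
uniformly in $u$. Maximizing in $w$ gives
\[
\alpha_n\|u\|_{Z_\nu}=1-t\tau f(u)+t^2\tau^2\big(f(u)^2+\tfrac12|\nabla f(u)|^2\big)+O(|t|^3).
\]
Integrating against $\nu$, we obtain
\[
\alpha_n\int\|u\|_{Z_\nu}\dd\nu=1-t^2\tau\big(1-(3n+13)\tau\big)+O(|t|^3).
\]
For $n\ge2$ we have $(3n+13)\tau<1$. By \eqref{eq:zonoid}, $\vein(Z_\nu)<2/\alpha_n\le\vein(B_2^n)$ for all small $t\ne0$. Finally, $Z_\nu/\alpha_n\to B_2^n$ as $t\to0$.
\end{proof}

\subsection{A lower bound}

\begin{proof}[Proof of Theorem \ref{thm:vein}(i)]
Let $K\sub\M(\mu)$, and write the cost of $\mu$ as $2r<\infty$. Let $X\in K$ be the random vector $x/\|x\|_K$, where $x$ has law $\|x\|_K\dd\mu(x)/(2r)$. By \eqref{eq:plus}, $h_K(\theta)\le2r\,\EE\theta(X)_+$. In particular, the support of $X$ spans $\R^n$.

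After a linear transformation we may assume that $\EE X\otimes X=\mathrm{Id}$. Then $b=\EE X$ satisfies $|b|\le1$, and
\[
h_K(\theta)\le r\big(\theta(b)+\EE|\theta(X)|\big)\le r\big(\theta(b)+|\theta|\big).
\]
Thus $K\sub rb+rB_2^n$, and so
\[
r^2\ge\EE|X-rb|^2=n+(r^2-2r)|b|^2 .
\]
If $r\ge2$, this gives $r\ge\sqrt n$. If $r<2$, it gives $r^2\ge n+r^2-2r$, that is, $2r\ge n$. Hence $\vein(K)\ge\min\{n,2\sqrt n\}$, which equals $2\sqrt n$ for $n\ge4$.

For centered $K$, inequality \eqref{eq:up1} with $R=n+1$ gives $\vein(K)\le n(1+1/n)^n<en$.
\end{proof}

\section{An application to polytopes}\label{sec:poly}

\subsection{Centered bodies}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
We keep the notation of Section \ref{sec:upper}. If $q<1$, the first assertion follows from \eqref{eq:Nas}, so assume $q\ge1$.

Suppose that $h_K(\theta)=1$ and $\theta$ is not bad. The number $h_{\beta-q}(\theta)\ge1/R$ is the value of $\theta$ at the center of mass of a cap of $K$ of measure $e^{q-\beta}$. Gr\"unbaum's inequality for this cap gives $\lambda(\theta\ge1/R)\ge e^{q-\beta-1}=:\eps$.

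As in \cite{Na}, we apply the $\eps$-net theorem \cite{KPW}: there is a set $V'\sub K$ of at most $Cn\eps^{-1}\log(1/\eps)$ points which meets every half-space of $\lambda$-measure at least $\eps$. With $V$ from Lemma \ref{lem:bad}, the convex hull of $V\cup V'$ lies between $K/R$ and $K$. Since $\beta\le n$, it has at most $Cn^2e^{\beta-q}$ vertices.

The second assertion follows from the first, together with Theorem \ref{thm:lower} and \eqref{eq:chain}.
\end{proof}

\subsection{Arbitrary centers}

For polytopes no counting is needed, and the cones $\CC_I$ can be replaced by round cones.

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Let $d=\lfloor8\log N\rfloor+1$. A cap $\{u:\ip uv\ge\frac12\}$ of $\mathbb S^{d-1}$, where $|v|=1$, has measure at most $e^{-d/8}<1/N$. Hence for any $N$ vectors $v_j\in\R^d$ there is a unit vector $u$ with
\begin{equation}\label{eq:miss}
\ip u{v_j}\le|v_j|/2\qquad\text{for all }j.
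\end{equation}
Write $n+1=k(d+1)+k'$ with $0\le k'\le d$. If $k=0$ there is nothing to prove. Otherwise define $K$ as in \eqref{eq:K}, with $\CC_I$ replaced by
\[
\CC=\{(y,s)\in\R^d\times\R:|y|\le s\}
\]
and with $\xi(y,s)=s$. Every $z\in K$ has a block $i$ with $\xi(z^i)\le1/k$. We show that $d_{BM}(K,P)\ge1+k/3$, which is at least $cn/\log N$.

Suppose first that $P$ has at most $N$ vertices and $P\sub K\sub z+R(P-z)$ with $R>1$. Then $z\in P$; fix a block $i$ as above. Choose $u$ by \eqref{eq:miss} for the $y$-components of the $i$-th blocks of the vertices of $P$. For $x^i=(y,s)$ put $\theta(x)=\ip yu-s/2$. Then $\theta\le0$ on $P$, $\max_K\theta=\frac12$, and $\theta(z)\ge-\frac3{2k}$. Therefore
\[
\frac12\le-(R-1)\,\theta(z)\le\frac{3(R-1)}{2k},
\]
and $R\ge1+k/3$.

Now suppose that $P$ has at most $N$ facets. Since $d_{BM}$ is symmetric, we may consider inclusions $K\sub P\sub z+R(K-z)$ with $R>1$. Then $z\in K$, and we again fix $i$. Write $P=\{x:\Xi(x)=1,\ \ell_j(x)\ge0\text{ for all }j\}$ with at most $N$ linear functionals $\ell_j$. Each $\ell_j$ is non-negative on $K$, so its restriction to the $i$-th block has the form $a_js-\ip y{v_j}$ with $|v_j|\le a_j$.

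Choose $u$ by \eqref{eq:miss}. The point $x$ with $x^i=(2u,1)$ and all other blocks zero lies in $P$. Hence $x+(R-1)z\in RK$, and the $i$-th block of this point lies in $\CC$. This gives
\[
2-\frac{R-1}k\le1+\frac{R-1}k ,
\]
so $R\ge1+k/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM} S. Artstein-Avidan, A. Giannopoulos and V. D. Milman, \emph{Asymptotic Geometric Analysis, Part I}, Amer. Math. Soc., 2015.

\bibitem{Ba} A. Barvinok, Thrifty approximations of convex bodies by polytopes, \emph{Int. Math. Res. Not.} (2014), 4341--4356.

\bibitem{Bi} P. Bizeul, Optimal $MM^*$ bounds for convex bodies, arXiv:2607.29458.

\bibitem{BK} P. Bizeul and B. Klartag, Distances between non-symmetric convex bodies: optimal bounds up to polylog, arXiv:2510.20511.

\bibitem{BCH} S. Brazitikos, G. Chasapis and L. Hioni, Random approximation and the vertex index of convex bodies, \emph{Arch. Math.} 108 (2017), 209--221.

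\bibitem{GG} D. J. H. Garling and Y. Gordon, Relations between some constants associated with finite dimensional Banach spaces, \emph{Israel J. Math.} 9 (1971), 346--361.

\bibitem{Gro} H. Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge Univ. Press, 1996.

\bibitem{Gr} B. Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, \emph{Pacific J. Math.} 10 (1960), 1257--1261.

\bibitem{HR} H. Huang and M. Rudelson, Hardness of approximation of centered convex bodies by polytopes, arXiv:2602.23034.

\bibitem{HS} H. Huang and B. A. Slomka, Approximations of convex bodies by measure-generated sets, arXiv:1706.07112. Numbering refers to the version of June 2017.

\bibitem{KPW} J. Koml\'os, J. Pach and G. Woeginger, Almost tight bounds for $\eps$-nets, \emph{Discrete Comput. Geom.} 7 (1992), 163--173.

\bibitem{Ko} H. K\"onig, Spaces with large projection constants, \emph{Israel J. Math.} 50 (1985), 181--188.

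\bibitem{KT} H. K\"onig and N. Tomczak-Jaegermann, Bounds for projection constants and $1$-summing norms, \emph{Trans. Amer. Math. Soc.} 320 (1990), 799--823.

\bibitem{KM} G. Koshevoy and K. Mosler, Zonoid trimming for multivariate distributions, \emph{Ann. Statist.} 25 (1997), 1998--2017.

\bibitem{LRT} A. E. Litvak, M. Rudelson and N. Tomczak-Jaegermann, On approximation by projections of polytopes with few facets, \emph{Israel J. Math.} 203 (2014), 141--160.

\bibitem{Mi} E. Milman, On the mean-width of isotropic convex bodies and their associated $L_p$-centroid bodies, \emph{Int. Math. Res. Not.} (2015), 3408--3423.

\bibitem{Na} M. Nasz\'odi, Approximating a convex body by a polytope using the epsilon-net theorem, arXiv:1705.07754.

\bibitem{NNR} M. Nasz\'odi, F. Nazarov and D. Ryabogin, Fine approximation of convex bodies by polytopes, arXiv:1705.01867.

\bibitem{Ro} T. Rothvoss, Some $0/1$ polytopes need exponential size extended formulations, \emph{Math. Program.} 142 (2013), 255--268.

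\bibitem{Sz} S. J. Szarek, Coarse approximation of convex bodies by polytopes and the complexity of Banach--Mazur compacta, preprint, 2014.

\bibitem{Ta} D. E. Taylor, Regular $2$-graphs, \emph{Proc. London Math. Soc.} 35 (1977), 257--274.

\end{thebibliography}

\end{document}
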